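\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Area}{\operatorname{Area}}

\newtheorem{theorem}{Theorem}
\newtheorem*{willmore}{Willmore inequality}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{The area of minimal tori in $\s^2\times\s^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every minimal torus immersed in $\s^2\times\s^2$ has area at least $4\pi^2$, and only the Clifford torus attains this value. The main step is a sharp energy gap: a harmonic map from a torus to $\s^2$ whose image is not contained in a great circle has energy greater than $2\pi^2$. We prove it by realizing the map, on a covering of degree at most two, as the Gauss map of a torus in $\R^4$, to which the recently established Willmore inequality in higher codimension applies.
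\end{abstract}

\maketitle

\section{Introduction}

The compact minimal surfaces of the Kähler--Einstein surface $\s^2\times\s^2$ are of two kinds. The complex ones are exactly the stable ones \cite{TU2}, and their areas are determined by their homology classes. Much less is known about the others. Torralbo and Urbano \cite{TU1} proved that the slices have the least area among all compact minimal surfaces and that every minimal sphere is complex, and they listed the complex surfaces of area less than $16\pi$. Non-complex examples first appear in genus one, where they are governed by two solutions of the sinh-Gordon equation \cite{CU,TU1}. The simplest is the Clifford torus $\mathbf T$, the product of two great circles, whose area is $4\pi^2$.

In this paper we prove that $\mathbf T$ is the unique minimal torus of least area. No embeddedness, symmetry or curvature condition is assumed. The corresponding fact in $\s^3$ is due to Marques and Neves \cite{MN}, after the work of Li and Yau \cite{LY}. In higher codimension there has been much recent progress: area gaps for minimal surfaces of spheres \cite{WX}, a Willmore-type inequality for Lagrangian tori of $\C P^2$ \cite{WXZ}, and the Willmore conjecture for tori in $\s^n$ \cite{W}. Applying the last result to a minimal torus of $\s^2\times\s^2\subset\R^6$ gives the bound $4\pi^2$ only when the torus is Lagrangian (see Remark~\ref{rmk:lagrangian}). We apply it instead to two auxiliary tori of $\R^4$, one for each component of the immersion. This yields a sharp theorem about harmonic tori in $\s^2$, which is of independent interest.

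The paper is organized as follows. Section~\ref{sec:preliminaries} fixes the notation, expresses the Willmore energy of a surface of $\R^4$ in terms of its left Gauss map, and states the inequality of \cite{W}. That recent preprint is the only non-classical input. We use it in $\R^4$ only, and without its equality case.

In Section~\ref{sec:structure} we write down the structure equations of a harmonic torus and its family of flat connections. Proposition~\ref{prop:special} produces a parameter off the unit circle for which there is a parallel section that is periodic up to sign. This belongs to the theory of Hitchin \cite{H} and of Pinkall and Sterling \cite{PS}; we include a short proof.

In Section~\ref{sec:gauss} this section is used to build a torus in $\R^4$ (Theorem~\ref{thm:gauss}), and the energy gap follows (Theorem~\ref{thm:energy}). The idea of estimating the energy through such sections is due to Ferus, Leschke, Pedit and Pinkall \cite{FLPP}. They combined them with the quaternionic Plücker formula and obtained bounds that grow quadratically with the spectral genus. The same sections define the Darboux transforms studied in \cite{CLP}. Here we use just one of them, together with the frame of the map itself, and this gives the optimal constant for all positive spectral genera at once.

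Finally, Section~\ref{sec:minimal} deals with minimal tori. A component with values in a great circle can have arbitrarily small energy, so this case needs a different argument. It is provided by a sharp estimate for the area per unit height of a periodic minimal annulus of $\s^2\times\R$ (Proposition~\ref{prop:height}). The main results can be summarized as follows:
\begin{quote}\itshape
\begin{enumerate}
\item A harmonic map from a torus to $\s^2$ either takes values in a great circle or has energy greater than $2\pi^2$. The constant is optimal.
\item A minimal torus of $\s^2\times\s^2$ has area at least $4\pi^2$, with equality only for $\mathbf T$.
\item A non-flat torus with constant mean curvature $H$ and area $A$ in a flat $3$-torus satisfies $H^2A>\pi^2$.
\end{enumerate}
\end{quote}
The method is confined to tori. It is natural to expect that $\mathbf T$ has the least area among all non-complex compact minimal surfaces, but we do not prove this.

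\section{Preliminaries}\label{sec:preliminaries}

All spheres have radius one unless stated otherwise. The energy of a map $u$ from a compact Riemann surface to $\s^2\subset\R^3$ is
\[
E(u)=\frac12\int\bigl(|u_x|^2+|u_y|^2\bigr)\,dx\,dy,
\]
where $z=x+iy$ is a complex parameter. We write $\Delta=\partial_x^2+\partial_y^2$. A conformal immersion $\Phi=(\Phi_1,\Phi_2)$ into $\s^2\times\s^2$ is minimal if and only if both components are harmonic, and
\begin{equation}\label{eq:area-energy}
\Area(\Phi)=E(\Phi_1)+E(\Phi_2).
\end{equation}

\subsection{Surfaces of $\R^4$}
We identify $\R^4$ with the algebra $\h$ of matrices $\left(\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\right)$, with squared norm $|a|^2+|b|^2$ and imaginary units
\[
\qi=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\qj=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\qk=\qi\qj=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
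\]
Thus a quaternion is determined by its first column, and $SU(2)$ is the unit sphere of $\h$.

Let $F:\Sigma\to\h$ be an immersion of a compact oriented surface, with the induced conformal structure. Its \emph{left Gauss map} $N:\Sigma\to\s^2\subset\operatorname{Im}\h$ is defined by $F_y=NF_x$. It is one of the two components of the Gauss map into $G^+(2,4)\equiv\s^2\times\s^2$. The \emph{Willmore energy} of $F$ is $\mathcal W(F)=\int_\Sigma|H|^2dA$, where $H$ is half the trace of the second fundamental form. The next lemma is known (cf.\ \cite{BFLPP,B}).

\begin{lemma}\label{lm:willmore}
The Laplacian and the Willmore energy of $F$ are given by
\begin{equation}\label{eq:willmore}
\Delta F=(N_y-N_xN)F_x,\qquad \mathcal W(F)=\tfrac12E(N)+2\pi\deg N .
\end{equation}
Suppose moreover that $\Sigma=\C/\Gamma$ and that $N$ is harmonic, with $|N_x|^2-|N_y|^2=1$ and $\langle N_x,N_y\rangle=0$. Then $F$ is a critical point of $\mathcal W$ if and only if $F_{xx}-F_{yy}$ is everywhere tangent to $F$.
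\end{lemma}

\begin{proof}
Differentiating $F_x=-NF_y$ and $F_y=NF_x$ gives the first formula. Since $\Delta F=2|F_x|^2H$,
\[
4|H|^2dA=|N_y-N_xN|^2dx\,dy=\bigl(|N_x|^2+|N_y|^2+2\langle N,N_x\times N_y\rangle\bigr)dx\,dy,
\]
and the second formula follows.

Now let $\eta$ be a normal field, and let $g_t$ and $N_t$ be the induced metric and the left Gauss map of $F+t\eta$. The degree of $N_t$ is constant. As $N$ is harmonic, only the variation of the metric contributes to the derivative at $t=0$ of the energy of $N_t$ with respect to $g_t$. By the hypotheses on $N$, this derivative is $-\frac14\int|F_x|^{-2}(\dot g_{11}-\dot g_{22})\,dx\,dy$. Since $\dot g_{11}=-2\langle\eta,F_{xx}\rangle$ and $\dot g_{22}=-2\langle\eta,F_{yy}\rangle$, we get
\[
\frac{d}{dt}\Big|_{t=0}\mathcal W(F+t\eta)=\frac14\int_\Sigma|F_x|^{-2}\langle\eta,F_{xx}-F_{yy}\rangle\,dx\,dy. \qedhere
\]
\end{proof}

We will use the following theorem. It is proved in \cite{W} for tori in $\s^n$ for every $n$, and passes to $\R^n$ by stereographic projection. The case $n=3$ is due to Marques and Neves \cite{MN}.

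\begin{willmore}
Every smooth immersion $F$ of a torus in $\R^4$ satisfies $\mathcal W(F)\geq2\pi^2$.
\end{willmore}

In particular, a torus which is not a critical point of $\mathcal W$ has $\mathcal W>2\pi^2$.

\begin{remark}\label{rmk:lagrangian}
A minimal surface of $\s^2\times\s^2$ with Kähler functions $C_1,C_2$ has $|H|^2=\frac12(1+C_1^2C_2^2)$ as a surface of $\R^6$ (cf.\ \cite[Section 6]{TU1}). For a minimal torus, the Willmore inequality in $\R^6$ therefore reads
\[
\Area(\Phi)\geq4\pi^2-\int C_1^2C_2^2\,dA .
\]
The last term vanishes only for Lagrangian tori.
\end{remark}

\section{Structure equations of harmonic tori}\label{sec:structure}

Let $u:\C/\Gamma\to\s^2$ be a harmonic map which is not weakly conformal. The holomorphic function $\langle u_z,u_z\rangle$ is then a non-zero constant. After a complex linear change of the parameter we may assume that
\begin{equation}\label{eq:normalization}
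|u_x|^2-|u_y|^2=1,\qquad\langle u_x,u_y\rangle=0 .
\end{equation}
In particular $u_x$ never vanishes. Put $p=u_x/|u_x|$ and $q=u\times p$, and define a smooth function $v:\C/\Gamma\to\R$ by $u_y=\sinh v\;q$.

\begin{proposition}\label{prop:frenet}
The orthonormal frame $\{u,p,q\}$ satisfies
\begin{equation}\label{eq:frenet}
\begin{aligned}
u_x&=\cosh v\;p, & p_x&=-\cosh v\;u-v_y\,q, & q_x&=v_y\,p,\\
u_y&=\sinh v\;q, & p_y&=v_x\,q, & q_y&=-\sinh v\;u-v_x\,p,
\end{aligned}
\end{equation}
and $v$ solves the sinh-Gordon equation
\begin{equation}\label{eq:sinh}
\Delta v+\sinh v\cosh v=0 .
\end{equation}
Moreover $\deg u=0$, and if $v\equiv0$ then $u$ takes values in a great circle.
\end{proposition}

\begin{proof}
By \eqref{eq:normalization}, $|u_x|=\cosh v$. The $q$-component of $u_{xy}=u_{yx}$ gives $\langle p_y,q\rangle=v_x$. The vanishing of the $q$-component of $\Delta u$ gives $\langle p_x,q\rangle=-v_y$. This proves \eqref{eq:frenet}, and \eqref{eq:sinh} is the $q$-component of $p_{xy}=p_{yx}$. The Jacobian of $u$ is $\sinh v\cosh v=-\Delta v$, so the degree is zero. If $v\equiv0$, then $q$ is constant and $u\perp q$.
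\end{proof}

Set $U=e^v/4$ and $V=e^{-v}/4$. For $\lambda\in\C^*$ consider the $\mathfrak{sl}(2,\C)$-valued $1$-form
\begin{equation}\label{eq:omega}
\omega_\lambda=\begin{pmatrix}v_z/2&\lambda V\\-U&-v_z/2\end{pmatrix}dz+
\begin{pmatrix}-v_{\bar z}/2&U\\-\lambda^{-1}V&v_{\bar z}/2\end{pmatrix}d\bar z .
\end{equation}
The integrability condition of the system $d\phi=\omega_\lambda\phi$ is $v_{z\bar z}+U^2-V^2=0$, which is \eqref{eq:sinh}. Let $G_\lambda:\C\to SL(2,\C)$ be the solution of $dG_\lambda=\omega_\lambda G_\lambda$ with $G_\lambda(0)=I$. For $\gamma\in\Gamma$,
\[
G_\lambda(z+\gamma)=G_\lambda(z)M_\gamma(\lambda),\qquad M_\gamma(\lambda)=G_\lambda(\gamma).
\]
The \emph{monodromies} $M_\gamma(\lambda)$ are holomorphic in $\lambda$, and for fixed $\lambda$ they commute with each other. When $|\lambda|=1$, the form $\omega_\lambda$ takes values in $\mathfrak{su}(2)=\operatorname{Im}\h$ and $G_\lambda$ takes values in $SU(2)$. We write $G=G_1$.

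\begin{lemma}\label{lm:frame}
There is a linear isometry $\R^3\to\operatorname{Im}\h$ under which
\[
u=G^{-1}\qi\,G,\qquad p=G^{-1}\qk\,G,\qquad q=G^{-1}\qj\,G .
\]
Consequently $M_\gamma(1)=\pm I$ for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
From \eqref{eq:omega},
\begin{equation}\label{eq:omega1}
\omega_1=\tfrac12(-v_y\,\qi+\cosh v\;\qj)\,dx+\tfrac12(v_x\,\qi-\sinh v\;\qk)\,dy .
\end{equation}
Since $d(G^{-1}aG)=G^{-1}[a,\omega_1]G$ for constant $a$, the three maps in the statement satisfy the linear system \eqref{eq:frenet}. So they agree with $u,p,q$ everywhere once they agree at the origin. In particular they are $\Gamma$-periodic. Hence $M_\gamma(1)$ commutes with $\qi,\qj,\qk$.
\end{proof}

\begin{proposition}\label{prop:special}
If $v\not\equiv0$, there exist $\lambda\in\C^*$ with $|\lambda|\neq1$ and a non-zero solution $\phi:\C\to\C^2$ of $d\phi=\omega_\lambda\phi$ such that $\phi(z+\gamma)=\pm\phi(z)$ for every $\gamma\in\Gamma$, with a sign depending on $\gamma$.
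\end{proposition}

\begin{proof}
If $M_\gamma(\lambda)=\pm I$ for all $\gamma$ and all $\lambda$, there is nothing to prove. So we assume that for some $\gamma_0\in\Gamma$ the matrix $M_{\gamma_0}(\lambda)$ is different from $\pm I$ outside a discrete set of values of $\lambda$.

\smallskip
\emph{Step 1: a polynomial Killing field.} For $\xi=\left(\begin{smallmatrix}f&b\\c&-f\end{smallmatrix}\right)$, the equation $d\xi=[\omega_\lambda,\xi]$ reads
\begin{equation}\label{eq:killing}
\begin{aligned}
f_z&=Ub+\lambda Vc, & b_z&=v_zb-2\lambda Vf, & c_z&=-v_zc-2Uf,\\
f_{\bar z}&=Uc+\lambda^{-1}Vb, & b_{\bar z}&=-v_{\bar z}b-2Uf, & c_{\bar z}&=v_{\bar z}c-2\lambda^{-1}Vf .
\end{aligned}
\end{equation}
Its solutions are $\xi=G_\lambda\xi(0)G_\lambda^{-1}$, and they are $\Gamma$-periodic exactly when $\xi(0)$ commutes with the monodromies. A commuting family in $SL(2,\C)$ always commutes with some non-zero traceless matrix. Hence \eqref{eq:killing} has a non-zero periodic solution for every $\lambda\in\C^*$.

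Every solution of \eqref{eq:killing} satisfies the equations
\begin{equation}\label{eq:finite}
f_{z\bar z}+2(U^2+V^2)f=0,\qquad (Ub)_{\bar z}=-2U^2f,\qquad (Uc)_z=-2U^2f,
\end{equation}
which do not involve $\lambda$. The space $\mathcal V$ of periodic solutions of \eqref{eq:finite} is finite dimensional: the first equation is elliptic, and $f$ determines $Ub$ and $Uc$ up to constants. On $\mathcal V$, the system \eqref{eq:killing} amounts to finitely many linear equations whose coefficients are Laurent polynomials in $\lambda$. It has a non-zero solution for each $\lambda\in\C^*$, so it has one over the field $\C(\lambda)$. Clearing denominators and common factors, we obtain a solution
\[
\xi_\lambda=\sum_{k=0}^d\lambda^k\begin{pmatrix}f_k&b_k\\c_k&-f_k\end{pmatrix},
\]
with coefficients in $\mathcal V$, whose top coefficient is non-zero and such that $\xi_\lambda\not\equiv0$ for every $\lambda\in\C$.

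\smallskip
\emph{Step 2: its determinant has a root in $\C^*$.} The terms of order $\lambda^{-1}$ in \eqref{eq:killing} give $b_0=f_0=0$. By \eqref{eq:finite}, $Uc_0$ is then a non-zero constant. The term of order $\lambda^0$ in the equation for $f_{\bar z}$ gives $Vb_1=-Uc_0$, so $d\geq1$. In the same way $c_d=f_d=0$, the function $Ub_d$ is a non-zero constant, and $Vc_{d-1}=-Ub_d$. Therefore the polynomial
\[
-\det\xi_\lambda=f^2+bc=b_1c_0\,\lambda+\dots+b_dc_{d-1}\,\lambda^{2d-1},
\]
which does not depend on $z$, has exactly $2d-2$ roots in $\C^*$, counted with multiplicity.

If $d=1$, then $f=0$ and $c=c_0$ is a non-zero multiple of $e^{-v}$. The last equation of \eqref{eq:killing} then gives $v_{\bar z}=0$, and $v\equiv0$ by \eqref{eq:sinh}. So $d\geq2$, and there is a root $\lambda_0\in\C^*$.

\smallskip
\emph{Step 3: conclusion.} The matrix $n=\xi_{\lambda_0}(0)$ is non-zero and nilpotent. Each $M_\gamma(\lambda_0)$ commutes with $n$, so it has the form $\pm(I+tn)$. If $e$ spans the kernel of $n$, then $\phi=G_{\lambda_0}e$ is periodic up to sign.

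It remains to see that $|\lambda_0|\neq1$. For all but finitely many $\lambda$ on the unit circle, $\xi_\lambda(0)$ commutes with the non-central unitary matrix $M_{\gamma_0}(\lambda)$, and so it is a normal matrix. By continuity, $\xi_\lambda(0)$ is normal whenever $|\lambda|=1$. Since a non-zero normal matrix is not nilpotent, the proof is complete.
\end{proof}

\section{Harmonic tori as Gauss maps}\label{sec:gauss}

\begin{theorem}\label{thm:gauss}
Let $u:\C/\Gamma\to\s^2$ be a harmonic map which is not weakly conformal and whose image is not contained in a great circle. Then there exist a sublattice $\Gamma'\subset\Gamma$ of index $k\leq2$ and a conformal immersion $F:\C/\Gamma'\to\R^4$ such that:
\begin{enumerate}[(i)]
\item the left Gauss map of $F$ is $u$, up to an isometry of $\s^2$;
\item $\mathcal W(F)=\frac k2E(u)$;
\item $F$ is not a critical point of $\mathcal W$.
\end{enumerate}
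\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:structure}. By Proposition~\ref{prop:frenet}, $v\not\equiv0$. Let $\lambda$ and $\phi=(\phi_1,\phi_2)^t$ be given by Proposition~\ref{prop:special}. As a non-zero solution of a linear system, $\phi$ has no zeroes. Let $P:\C\to\h$ be the map whose first column is $\phi$, and define
\[
F=G^{-1}P:\C\longrightarrow\h .
\]
Both $G$ and $P$ are periodic up to sign. Hence $F(z+\gamma)=\epsilon(\gamma)F(z)$ for a homomorphism $\epsilon:\Gamma\to\{\pm1\}$, and we take $\Gamma'=\ker\epsilon$.

We have $dF=G^{-1}(dP-\omega_1P)$. The form $dP-\omega_1P$ takes values in $\h$, and its first column is
\[
(\omega_\lambda-\omega_1)\phi=\begin{pmatrix}\chi_1\,dz\\ \chi_2\,d\bar z\end{pmatrix},\qquad\text{where}\quad
\chi=\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix}=(1-\lambda^{-1})V\begin{pmatrix}\lambda\phi_2\\ \phi_1\end{pmatrix}.
\]
So, if $X:\C\to\h$ has first column $\chi$,
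\begin{equation}\label{eq:dF}
F_x=G^{-1}X,\qquad F_y=G^{-1}\qi\,X .
\end{equation}
Since $\lambda\neq1$, the map $X$ has no zeroes. Thus $F$ is a conformal immersion. Its left Gauss map is $N=G^{-1}\qi\,G$, and (i) follows from Lemma~\ref{lm:frame}. As $\deg u=0$, formula \eqref{eq:willmore} gives (ii).

To prove (iii) we compute the normal part of $F_{xx}-F_{yy}$. By \eqref{eq:dF}, the normal plane of $F$ consists of the vectors $G^{-1}YX$ with $Y$ in the span of $\qj$ and $\qk$. So a vector $G^{-1}YX$ is tangent if and only if the entry $Y_{12}$ vanishes. From \eqref{eq:willmore}, \eqref{eq:frenet} and Lemma~\ref{lm:frame},
\[
\Delta F=G^{-1}(\sinh v\;\qj-\cosh v\;\qk\qi)X=-4V\,G^{-1}\qj\,X .
\]
Hence $F_{xx}-F_{yy}=2F_{xx}-\Delta F=G^{-1}YX$, with
\[
Y=2X_xX^{-1}-2\,\omega_1(\partial_x)+4V\qj .
\]
Writing $\tau=-v_x+\frac i2v_y$, the equation $d\phi=\omega_\lambda\phi$ gives
\[
(\chi_1)_x=\tau\chi_1-(V+\lambda U)\chi_2,\qquad(\chi_2)_x=\bar\tau\chi_2+(V+\lambda^{-1}U)\chi_1 .
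\]
Therefore
\[
(X_xX^{-1})_{12}=\frac{(\chi_1)_x\bar\chi_2-\chi_1(\bar\chi_2)_x}{|\chi|^2}=-V-mU,\qquad
m=\frac{\bar\lambda^{-1}|\chi_1|^2+\lambda|\chi_2|^2}{|\chi|^2}.
\]
The corresponding entry of $\omega_1(\partial_x)$ is $U+V$, and so $Y_{12}=-2U(1+m)$.

Suppose that $F$ is a critical point of $\mathcal W$. By Lemma~\ref{lm:willmore}, $m\equiv-1$. Since $m$ is a positive multiple of $\lambda$, we have $\lambda=-r$ with $r>0$ and $r\neq1$. The equation $m=-1$ then becomes $|\chi_1|^2=r|\chi_2|^2$, that is,
\[
|\phi_1|^2=r|\phi_2|^2 .
\]
In particular neither $\phi_1$ nor $\phi_2$ has zeroes. From \eqref{eq:omega} with $\lambda=-r$,
\[
(|\phi_1|^2)_z=U\phi_1\bar\phi_2-rV\bar\phi_1\phi_2,\qquad
(|\phi_2|^2)_z=-U\phi_1\bar\phi_2+r^{-1}V\bar\phi_1\phi_2 .
\]
Consequently
\[
0=(|\phi_1|^2-r|\phi_2|^2)_z=(1+r)\bigl(U\phi_1\bar\phi_2-V\bar\phi_1\phi_2\bigr).
\]
Taking absolute values gives $U=V$. So $v\equiv0$, which is a contradiction.
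\end{proof}

\begin{theorem}\label{thm:energy}
Let $u$ be a harmonic map from a torus, with any conformal structure, to $\s^2$. If the image of $u$ is not contained in a great circle, then
\[
E(u)>2\pi^2 .
\]
\end{theorem}

\begin{remark}\label{rmk:sharp}~
\begin{enumerate}[(i)]
\item The constant is optimal. The map
\[
u(x,y)=\bigl(\cos\theta(y)\cos x,\ \cos\theta(y)\sin x,\ \sin\theta(y)\bigr)
\]
is harmonic when $\theta''+\sin\theta\cos\theta=0$. The small non-zero solutions of this pendulum equation are periodic, and their periods $h$ tend to $2\pi$ with the amplitude. On $\C/(2\pi\Z+ih\Z)$ these maps do not take values in a great circle, and their energies tend to $2\pi^2$.
\item The hypothesis is necessary. On the same torus, the map $(\cos x,\sin x,0)$ has energy $\pi h$ for any $h>0$.
\end{enumerate}
\end{remark}

\begin{proof}
If $u$ is weakly conformal, it is a non-constant holomorphic or antiholomorphic map from a torus. Then $|\deg u|\geq2$ and $E(u)\geq8\pi>2\pi^2$. Otherwise, let $F$ be the immersion of Theorem~\ref{thm:gauss}. It is not a critical point of $\mathcal W$, so the Willmore inequality is strict for it, and
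\[
E(u)\geq\tfrac k2E(u)=\mathcal W(F)>2\pi^2 . \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:cmc}
Let $\Lambda$ be a discrete group of translations of $\R^3$. A non-flat torus immersed in $\R^3/\Lambda$ with constant mean curvature $H$ and area $A$ satisfies $H^2A>\pi^2$.
\end{corollary}

\begin{proof}
The unit normal is a harmonic map to $\s^2$ by \cite{RV}. Its Jacobian is the Gauss curvature $K\not\equiv0$, so its image is not contained in a great circle. Its energy is $\frac12\int(4H^2-2K)\,dA=2H^2A$.
\end{proof}

The constant $\pi^2$ is approached by one period of an unduloid close to the cylinder.

\section{Minimal tori}\label{sec:minimal}

We first consider the tori to which Theorem~\ref{thm:energy} cannot be applied on both factors. They lie in $\s^2\times\s^1$, and we allow the circle to have any length.

\begin{proposition}\label{prop:height}
Let $\Phi$ be a minimal immersion of a torus in $\s^2\times(\R/h\Z)$, where $h>0$. Then
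\[
\Area(\Phi)\geq2\pi h,
\]
and equality holds if and only if $\Phi$ is an embedding onto the product of a great circle and $\R/h\Z$.
\end{proposition}

\begin{proof}
A torus cannot be immersed in $\s^2$, so the second component of $\Phi$ is not constant. Its differential is a non-zero harmonic $1$-form. Hence we can write the torus as $\C/\Gamma$ in such a way that $\Phi=(u,y)$. The conformality of $\Phi$ says exactly that the harmonic map $u$ satisfies \eqref{eq:normalization}. The induced metric is $\cosh^2v\,|dz|^2$, so
\[
A:=\Area(\Phi)=\int\cosh^2v\;dx\,dy .
\]

The imaginary parts of the elements of $\Gamma$ form the group $nh\Z$ for some integer $n\geq1$. Therefore $\Gamma\cap\R=\ell\Z$ for some $\ell>0$, and $[0,\ell]\times[0,nh]$ is a fundamental domain. For each $y$, the map $x\mapsto u(x,y)$, $0\leq x\leq\ell$, is a regular closed curve of $\R^3$ with unit tangent $p$. By Fenchel's theorem \cite{F}, its total curvature is at least $2\pi$. In view of \eqref{eq:frenet}, this means that
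\[
\int_0^\ell\sqrt{\cosh^2v+v_y^2}\;dx\geq2\pi .
\]
On the other hand, \eqref{eq:sinh} gives
\[
\operatorname{div}(\tanh v\,\nabla v)=\frac{v_x^2+v_y^2}{\cosh^2v}-\sinh^2v ,
\]
and so
\[
B:=\int\Bigl(1+\frac{v_y^2}{\cosh^2v}\Bigr)dx\,dy\leq\int(1+\sinh^2v)\,dx\,dy=A .
\]
Integrating Fenchel's inequality in $y$ and using the Cauchy--Schwarz inequality, we obtain
\[
2\pi nh\leq\int\cosh v\,\Bigl(1+\frac{v_y^2}{\cosh^2v}\Bigr)^{1/2}dx\,dy\leq\sqrt{AB}\leq A .
\]

Suppose that $A=2\pi h$. Then $n=1$ and $A=B$. Equality in the Cauchy--Schwarz inequality now forces $\cosh^2v=1+v_y^2/\cosh^2v$ everywhere. Evaluating at a maximum of $|v|$ shows that $v\equiv0$. Thus $u$ depends only on $x$ and runs along a great circle with unit speed. Also $\ell h=A$ gives $\ell=2\pi$. So $\Phi$ is an embedding onto the stated product. The converse is clear.
\end{proof}

\begin{theorem}\label{thm:area}
Let $\Phi=(\Phi_1,\Phi_2)$ be a minimal immersion of a torus in $\s^2\times\s^2$. Then
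\[
\Area(\Phi)\geq4\pi^2,
\]
and equality holds if and only if $\Phi$ is an embedding whose image is congruent to the Clifford torus $\mathbf T$.
\end{theorem}

\begin{proof}
If neither component takes values in a great circle, then \eqref{eq:area-energy} and Theorem~\ref{thm:energy} give $\Area(\Phi)>4\pi^2$. Otherwise, up to an isometry, $\Phi$ is a minimal immersion in the totally geodesic hypersurface $\s^2\times(\R/2\pi\Z)$. In this case both assertions follow from Proposition~\ref{prop:height} with $h=2\pi$.
\end{proof}

\begin{remark}
The same proof applies when the two spheres have radii $r_1$ and $r_2$. In the first case the area exceeds $2\pi^2(r_1^2+r_2^2)\geq4\pi^2r_1r_2$. In the second, Proposition~\ref{prop:height} gives the bound $4\pi^2r_1r_2$ after scaling. So the product of two great circles is the unique minimal torus of least area for all radii.
\end{remark}

We finish by combining Theorem~\ref{thm:area} with the results of \cite{TU1} in genus zero.

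\begin{corollary}
Let $\Sigma$ be a compact orientable minimal surface of $\s^2\times\s^2$ with genus at most one and area $A\leq4\pi^2$. Then $\Sigma$ is embedded and is congruent to one of the following:
\begin{enumerate}[(i)]
\item a slice, with $A=4\pi$;
\item the graph of a holomorphic map $\s^2\to\s^2$ of degree $1$ or $2$, with $A=8\pi$ or $A=12\pi$ respectively;
\item the Clifford torus $\mathbf T$, with $A=4\pi^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In genus one this is Theorem~\ref{thm:area}. By \cite[Section 6]{TU1}, a minimal sphere is complex, its area is a multiple of $4\pi$, and those of area $4\pi$, $8\pi$ and $12\pi$ are the surfaces in (i) and (ii). Since $4\pi^2<16\pi$, there are no others.
\end{proof}

\end{document}
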